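\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem*{prob}{Problem}

\def\ra{\rightarrow}
\def\dra{\dashrightarrow}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\NS{\mathrm{NS}}
\def\ch{\mathrm{ch}}
\def\tr{\mathrm{tr}}

\title[Rational multiple planes]{Quadratic bounds for the branch curves of rational multiple planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
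The classical description of rational double planes bounds their branch curves, up to Cremona transformations, in terms of a pencil of lines. We prove a bound of this kind for primitive covers of any degree $d$, with arbitrary singularities: on a suitable model of the base, the branch curve has degree at most $d^{2+o(1)}$ on a ruling or on a nef anticanonical class of square zero. The exponent $2$ is optimal. We also determine the optimal exponent for the branch degree of smooth primitive multiple planes which are not of general type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $f: X \dra \bP^2$ be a {\em multiple plane}, i.e., a dominant rational map of degree $d \geq 2$ from a complex projective surface. It is called {\em rational} if $X$ is rational, and {\em primitive} if it is not a composite of two maps of smaller degree. Equivalently, its monodromy group $G \subseteq S_d$ is primitive. Every multiple plane is a composite of primitive maps, and if $X$ is rational then so are all the intermediate surfaces.

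On each smooth projective model $Y$ of the base, $f$ has a branch divisor $B_Y$, in which a curve has coefficient $d$ minus the number of orbits of its local monodromy. The degree of $B_{\bP^2}$ changes under Cremona transformations, and one is led to the following.

\begin{prob}
Let $f$ be a primitive rational multiple plane of degree $d$. How small can the branch curve be made, in terms of $d$, by a birational change of the base?
\end{prob}

For $d=2$ the answer goes back to Bertini, Noether, and Castelnuovo--Enriques \cite{CE}; modern proofs are in \cite{BB} and \cite{Cal}. The branch curve can be transformed into a quartic, a sextic with two infinitely near triple points, or a curve of degree $b$ with a point of multiplicity at least $b-2$. In each case some pencil of lines meets it in at most $3$ variable points. Galois covers of any degree are accessible through the equivariant Minimal Model Program \cite{DI}.

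This tool is not available for other covers, since the Galois closure is usually of general type, and the results we know of restrict the branch curve. Following Du Val, Faenzi, Polizzi, and Vall\`es showed that general smooth triple planes with $p_g=q=0$ form at most $12$ families \cite{FPV}. Ciliberto and Miranda studied triple planes with branch curve of degree at most $10$ \cite{CM1}, and constructed infinitely many Cremona inequivalent families of rational multiple planes in each degree $d \geq 3$ \cite{CM2}. In those families a general line of some pencil contains $2d-2$ branch points.

In this paper we treat all degrees, with no assumption on singularities. Branch curves will be measured against two kinds of nef classes of square zero.

\begin{defi}
Let $Y$ be a smooth projective rational surface. A {\em ruling class} on $Y$ is the class of a fiber of a morphism $Y \ra \bP^1$ with general fiber $\bP^1$. If $-K_Y$ is nef and $K_Y^2=0$, we call $-K_Y$ a {\em Halphen class}.
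\end{defi}

Throughout the paper we put
$$
\Lambda = \begin{cases} d^2 & \text{if $G$ is $2$-transitive,} \\ d^2 (\log d)^4 & \text{otherwise.}\end{cases}
$$
The notation $A \ll A'$ means that $A \leq CA'$ for an absolute constant $C$. Our main result is:

\begin{theo}
\label{theo:main}
Let $f$ be a primitive rational multiple plane of degree $d$. There are a smooth projective model $Y$ of the base and a ruling class or Halphen class $H$ on $Y$ such that
$$
B_Y \cdot H \ll \Lambda.
$$
\end{theo}

The order of growth cannot be lowered. For every $d \geq 3$ there is a rational multiple plane with group $S_d$ such that $B_Y \cdot H \geq d^2+d-8$ for all such pairs $(Y,H)$ (Example~\ref{exam:sharp}). Thus the optimal bound has order exactly $d^2$ for $2$-transitive covers, and $d^{2+o(1)}$ in general. Halphen classes cannot be omitted, even for $d=4$ (Example~\ref{exam:halphen}).

At the cost of one more factor of $d$, the Halphen case can be made exact. This gives a statement in the classical form.

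\begin{theo}
\label{theo:pencil}
Let $f$ be a primitive rational multiple plane of degree $d$. Then at least one of the following holds:
\begin{enumerate}
\item after a Cremona transformation, the branch divisor has a point $p$ with
$$
\deg B_{\bP^2} - \mathrm{mult}_p\, B_{\bP^2} \ll d\Lambda;
$$
\item some model $Y$ carries a Halphen class, and every component of $B_Y$ is orthogonal to it.
\end{enumerate}
\end{theo}

We do not know whether the bound in (1) is optimal, or whether the logarithm in $\Lambda$ is needed. Both theorems give necessary conditions for rationality; we do not claim a converse.

The same method yields an inequality for smooth multiple planes of any Kodaira dimension. It extends the finiteness theorem of \cite{FPV} to all degrees.

\begin{theo}
\label{theo:smooth}
Let $X$ be a smooth projective surface and $f: X \ra \bP^2$ a finite primitive morphism of degree $d$, with branch divisor of degree $b$. Then
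$$
b^2 \ll \Lambda\,(K_X^2+6b).
$$
In particular, $b \ll \Lambda$ if $X$ is not of general type.
\end{theo}

Again the exponent $2$ in $\Lambda$ is optimal, and the statement fails for imprimitive covers (Example~\ref{exam:imprimitive}).

The proofs take place on the Galois closure. There, each ordering of the $d$ sheets filters the pullback of $f_*\omega_{X/Y}$ by line bundles, and Riemann--Roch bounds the sum of their self-intersections from below. The Hodge index theorem then forces each line bundle to be nearly proportional to a nef class coming from its own sheet. When the branch curve is large, comparing different orderings contradicts a spectral gap property of primitive groups. A suitable model of the base is found by means of a Fujita invariant.

The use of the Hodge index theorem on auxiliary covers to study branch curves goes back to Nori \cite{Nori} and to Kulikov's work on Chisini's conjecture \cite{Kul}. For groups that are not $2$-transitive we use a theorem of Mar\'oti \cite{Mar}, which depends on the classification of finite simple groups.

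The paper is organized as follows. Section~\ref{sect:preliminaries} fixes notation and proves the two auxiliary results, on permutation groups and on the choice of a model. Section~\ref{sect:direct} constructs the filtrations. Section~\ref{sect:branch} contains the main inequality and the proofs of Theorems~\ref{theo:main} and \ref{theo:pencil}. Examples are given in Section~\ref{sect:examples}, and the application to smooth multiple planes in Section~\ref{sect:smooth}.

\section{Preliminaries}
\label{sect:preliminaries}

We work over $\bC$. A {\em model} of a function field is a smooth projective surface with that function field.

\subsection{Basic definitions}
\label{sect:basic}

Fix a primitive multiple plane of degree $d$. Let $k \subset k'$ be the corresponding extension of function fields, $k''$ its Galois closure, and $G=\mathrm{Gal}(k''/k)$. Let $\Omega$ be the set of $k$-embeddings $k' \ra k''$. It has $d$ elements, and $G$ acts on it primitively.

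We write $Y$, $X$, and $Z$ for models of $k$, $k'$, and $k''$. Given $Y$, we always take $X$ so that $f: X \ra Y$ is a morphism. Its ramification divisor
$$
R = K_X - f^*K_Y \geq 0
$$
satisfies $f_*R = B_Y$.

Let $\cN$ be the direct limit, under pullback, of the spaces $\NS(Z,\bR)$. We give it the intersection form divided by $|G|$, so that classes from models of $k$ keep their usual intersection numbers. The group $G$ acts on $\cN$ by isometries. Every invariant class comes from a model of $k$: it descends to the quotient $Z/G$ of an equivariant model, and hence to a resolution of $Z/G$.

Each $v \in \Omega$ defines a pullback $v^*: \NS(X,\bR) \ra \cN$. For classes $\alpha,\alpha'$ on $X$ and $\eta$ on $Y$ we have
\begin{equation}
\label{eqn:projection}
v^*\alpha \cdot v^*\alpha' = \frac{\alpha \cdot \alpha'}{d}, \qquad \sum_{v \in \Omega} v^*\alpha \cdot \eta = f_*\alpha \cdot \eta.
\end{equation}

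\begin{defi}
A {\em normalized nef class} is a positive real multiple $N$ of a nef divisor class on a model of $k'$ such that
$$
u := \frac{1}{d}\sum_{v \in \Omega} N_v, \qquad \text{where } N_v := v^*N,
$$
satisfies $u^2=1$.
\end{defi}

Any big and nef divisor class can be rescaled to a normalized one. The class $u$ is nef and invariant, so $N_v \cdot u = 1$ for every $v$. By the Hodge index theorem, $u^\perp \subset \cN$ is Euclidean for $\langle x,y \rangle = -x \cdot y$. We write $|x|$ for the norm and $x^\perp$ for the projection of a class to $u^\perp$. Then
\begin{equation}
\label{eqn:nu}
N_v = u + \nu_v, \qquad \nu_v \in u^\perp, \qquad \sum_v \nu_v = 0.
\end{equation}
The $\nu_v$ are permuted by $G$, so they are orthogonal to all invariant classes and have a common norm $\rho$. Moreover $N_v^2 = 1-\rho^2 \geq 0$. For a model $Y$ we put
$$
\kappa_Y := -K_Y \cdot u.
$$

\subsection{Primitive groups}

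For $t \in G$, let $P_t$ be the orthogonal projection of $\bR^\Omega$ onto the $t$-invariant functions. Put
$$
L_t = \frac{1}{|G|}\sum_{g \in G} (1 - P_{gtg^{-1}}).
$$
On an orbit of $t$ of length $\ell$, the operator $1-P_t$ is the Laplacian of the complete graph with edge weights $1/\ell$. Hence $L_t$ is the Laplacian of a $G$-invariant weighted graph on $\Omega$. To estimate its spectral gap we use:

\begin{theo}[\cite{Mar}, Theorem 1.1]
\label{theo:maroti}
A primitive group $G$ of degree $d$ satisfies one of the following:
\begin{enumerate}
\item $A_m^r \subseteq G \subseteq S_m \wr S_r$, acting on $r$-tuples of $j$-element subsets of $\{1,\dots,m\}$, so that $d = \binom{m}{j}^r$;
\item $G$ is one of the Mathieu groups $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$ in its $4$-transitive action;
\item $|G| < d^{1+\lfloor \log_2 d \rfloor}$.
\end{enumerate}
\end{theo}

\begin{lemm}
\label{lemm:gap}
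Every eigenvalue of $L_t$ on the functions of sum zero is $\gg \tr(L_t)/\sqrt{\Lambda}$.
\end{lemm}

\begin{proof}
We may assume that $t \neq 1$. If $G$ is $2$-transitive, then $L_t$ acts on the functions of sum zero as the scalar $\tr(L_t)/(d-1)$, and we are done.

Suppose next that $\log|G| \ll (\log d)^2$. The normal closure of $t$ is transitive, and it is generated by at most $\log_2|G|$ conjugates of $t$. Let $V$ be a nontrivial irreducible constituent of $\bC^\Omega$. These conjugates have no common fixed vector in $V$, so
$$
\frac{\mathrm{codim}\, V^t}{\dim V} \geq \frac{1}{\log_2|G|}.
$$
The operator $L_t$ is a central element of the group algebra, and the left side is the scalar by which it acts on $V$. Since $\tr(L_t) \leq d$, this proves the claim.

By Theorem~\ref{theo:maroti}, it remains to treat case (1). We may take $j \leq m/2$, so that $jr \leq \log_2 d$. If $m \leq 4$, then $\log|G| \ll (\log d)^2$, so we assume that $m \geq 5$. Primitivity implies that $j<m/2$ and that $G$ permutes the $r$ coordinates transitively.

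The operator $L_t$ is a nonnegative combination of Laplacians of graphs whose edges form a single $G$-orbit. It suffices to prove the bound for the Laplacian $L$ of one such graph.

We first bound its diameter. Let $\{v,w\}$ be an edge, with $v_i \neq w_i$. The complement of $w_i$ has at least three elements, including one in $v_i$ and one outside $v_i$. A $3$-cycle in the $i$-th factor, supported on these two elements and a third one outside $w_i$, fixes $w$ and changes $v_i$ by exchanging a single element. Thus some pair of vertices differing by one exchange in one coordinate is at distance at most $2$. The group $G$ is transitive on such pairs. Therefore the diameter $\delta$ is at most $2jr \leq 2\log_2 d$.

We conclude by the path method of Diaconis and Stroock \cite{DS}. Join each ordered pair of vertices by a uniformly chosen shortest path. If the graph has $M$ edges, then by edge transitivity the expected number of paths through any edge is at most $d^2\delta/M$. For $\varphi$ of sum zero, Cauchy--Schwarz along the paths gives
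$$
2d\,\|\varphi\|^2 = \sum_{v,w}(\varphi_v-\varphi_w)^2 \leq \frac{d^2\delta^2}{M}\,(L\varphi,\varphi).
$$
As $\tr(L)=2M$, the eigenvalues in question are at least $\tr(L)/(d\delta^2)$.
\end{proof}

\subsection{Minimal model program}

Let $u$ be a big and nef class on a smooth projective rational surface $Y_\infty$. Its {\em Fujita invariant} is
$$
a = \min\{ t \in \bR \mid K_{Y_\infty} + tu \text{ is pseudo-effective}\} > 0.
$$
As in \cite[Sections 4 and 5]{LTT}, we run the Minimal Model Program just below this threshold. When $u$ is nonpositive on the canonical class, a small value of $a$ turns out to force a Halphen class.

\begin{prop}
\label{prop:model}
Let $u$ be a nef class on $Y_\infty$, proportional to an integral class, with $u^2=1$ and $K_{Y_\infty} \cdot u \leq 0$. There are a birational model $Y$ with $K_Y^2 \geq 0$ and a ruling class $F$ on $Y$ with $u \cdot F \leq 3/a$, such that:
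\begin{enumerate}
\item if $a \geq 1/3$, then $\kappa_Y \leq a+9/a$;
\item if $a<1/3$, then $-K_Y$ is a Halphen class and $\kappa_Y \leq 2a$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0<t<a$, contract $(K+tu)$-negative extremal rays until a Mori fiber space is reached. Since $u$ and its pushforwards are nef, each step contracts a $(-1)$-curve. We obtain a morphism $Y_\infty \ra Y_0$, where $Y_0$ is $\bP^2$ or a Hirzebruch surface. Let $F_0$ denote a line or a fiber of the Mori fibration, respectively. Let $u_0$ be the pushforward of $u$, and let $E_i$ be the total transforms of the contracted curves.

The intersection numbers of $u$ with integral classes form a discrete set. So if $t$ is close enough to $a$, we have
$$
x_i := a\,u \cdot E_i \in [0,1], \qquad (K_{Y_0}+au_0)\cdot F_0 \leq 0.
$$
The class $K_{Y_0}+au_0$ is pseudo-effective. Hence it equals $cF_0$ for some $c \geq 0$, with $c=0$ on $\bP^2$. Thus $au \cdot F_0$ is $3$ on $\bP^2$ and $2$ otherwise, and
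$$
K_{Y_\infty}+au = cF_0 + \sum_i (1-x_i)E_i.
$$
Intersecting with $au$ gives
\begin{equation}
\label{eqn:budget}
2c + \sum_i x_i(1-x_i) + a\kappa_{Y_\infty} = a^2,
\end{equation}
where every term on the left is nonnegative. We also have
\begin{equation}
\label{eqn:kappa0}
a\kappa_{Y_0} = -K_{Y_0}\cdot(cF_0-K_{Y_0}) = 2c+K_{Y_0}^2 \leq a^2+9.
\end{equation}

Suppose that $a \geq 1/3$. If $Y_0$ is a Hirzebruch surface, take $Y=Y_0$ and $F=F_0$. If $Y_0=\bP^2$, blow up a point and let $F$ be the class of the lines through it. Since $u$ is nef, $\kappa_Y \leq \kappa_{Y_0}$ and $u \cdot F \leq u \cdot F_0$. This proves (1).

Now suppose that $a<1/3$, and let $I=\{i \mid x_i>1/2\}$. If the $j$-th center is infinitely near to the $i$-th one, then $E_i-E_j$ is effective, so $x_i \geq x_j$. We may therefore define $Y$ as the blow-up of $Y_0$ in the centers indexed by $I$. By \eqref{eqn:budget},
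$$
0 \leq a\kappa_Y = a\kappa_{Y_\infty}+\sum_{i \notin I}x_i \leq 2a^2, \qquad 0 \leq s := 2c+\sum_{i \in I}(1-x_i) \leq 2a^2.
$$
By \eqref{eqn:kappa0}, $a\kappa_Y = a\kappa_{Y_0}-\sum_{i \in I}x_i = K_Y^2+s$. The integer $K_Y^2$ thus has absolute value at most $2a^2<1$, and so it vanishes.

By Riemann--Roch, $-K_Y$ is effective. Suppose that an irreducible curve $\Gamma \subset Y$ has $K_Y \cdot \Gamma \geq 1$. Then $\Gamma$ is a component of an anticanonical divisor, so $F_0 \cdot \Gamma \leq -K_Y \cdot F_0 \leq 3$. It follows that $E_i \cdot \Gamma \leq 3$ for all $i \in I$. Indeed, $E_i \cdot \Gamma \leq 1$ if $\Gamma$ is exceptional over $Y_0$ or is the strict transform of a fiber, and otherwise the multiplicities of the image of $\Gamma$ in $Y_0$ are at most $F_0 \cdot \Gamma$. Since $u$ is nef,
$$
1 \leq (K_Y+au)\cdot \Gamma = \Big(cF_0+\sum_{i \in I}(1-x_i)E_i\Big)\cdot \Gamma \leq 3s \leq 6a^2<1.
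$$
This contradiction shows that $-K_Y$ is nef. Finally, take $F=F_0$ if $Y_0$ is a Hirzebruch surface. If $Y_0=\bP^2$, take the class of the lines through a point blown up in $Y$.
\end{proof}

\section{Direct images of the canonical sheaf}
\label{sect:direct}

In this section we fix a model $Y$ and study the torsion-free sheaf
$$
\cE_Y := f_*\omega_{X/Y} = f_*\cO_X(R)
$$
of rank $d$. It is a subsheaf of the constant sheaf $k'$, and it does not depend on the choice of $X$.

\subsection{Flattening}

Choose a birational morphism $\sigma: Y' \ra Y$ such that $\cE' := \sigma^*\cE_Y/\text{torsion}$ is locally free, and put
$$
D := c_1(\cE').
$$
The discriminant formula gives $\sigma_*D = c_1(\cE_Y) = \frac12 B_Y$.

\begin{lemm}
\label{lemm:rr}
We have $2\,\ch_2(\cE') + K_Y \cdot D \geq 2(\chi(\cO_X)-d)$.
\end{lemm}

\begin{proof}
By Grauert--Riemenschneider vanishing, $\chi(\cE_Y \otimes \omega_Y)=\chi(\omega_X)=\chi(\cO_X)$. The bundle $\cE'$ is $\sigma$-generated, so $R^1\sigma_*\cE'=0$ and $D$ is $\sigma$-nef. The inclusion $\cE_Y \subset \sigma_*\cE'$ has finite colength. Therefore
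$$
\chi(\cO_X) \leq \chi(\cE' \otimes \sigma^*\omega_Y) = \ch_2(\cE') + \tfrac12 K_Y \cdot D - \tfrac12 K_{Y'/Y}\cdot D + d,
$$
by Riemann--Roch. Finally $K_{Y'/Y}\cdot D \geq 0$, as $K_{Y'/Y}$ is effective and exceptional.
\end{proof}

\begin{lemm}
\label{lemm:generation}
For every birational morphism $Y_1 \ra Y$, the $\cO_{Y_1}$-submodule of $k'$ generated by $\cE_Y$ contains $\cE_{Y_1}$.
\end{lemm}

\begin{proof}
By induction we may assume that $\tau: Y_1 \ra Y$ is the blow-up of a point, with exceptional curve $E$. Take $X$ with a morphism $f_1: X \ra Y_1$, and put $\cG=f_{1*}\omega_X \otimes \tau^*\omega_Y^{-1}$. Then $\tau_*\cG=\cE_Y$ and $\cG(-E)=\cE_{Y_1}$.

The sheaf $R^1\tau_*\cG$ injects into $R^1f_*\omega_{X/Y}=0$. Since $\cO(-E)$ is $\tau$-very ample and the fibers have dimension at most one, $\cG(-E)$ is relatively $0$-regular. It is therefore generated by $\tau_*\cG(-E) \subset \cE_Y$.
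\end{proof}

\subsection{Filtrations}

Let $Z$ be a model dominating $Y'$ on which every $v \in \Omega$ defines a morphism to $X$. Let $\cF$ be the pullback of $\cE'$ to $Z$. Under the isomorphism
$$
k' \otimes_k k'' \cong (k'')^\Omega,
$$
it is the subsheaf generated by the vectors $(v(s))_{v \in \Omega}$, for local sections $s$ of $\cE_Y$. After blowing up, we may assume that $G$ acts regularly on $Z$, and that the projection of $\cF$ to $(k'')^S$ is locally free for every $S \subseteq \Omega$.

Choose an ordering of $\Omega$. For $v \in \Omega$, consider the local sections of $\cF$ whose coordinates preceding $v$ vanish. Their $v$-th coordinates form an invertible subsheaf of $k''$, which we write as $\cO_Z(C_v)$. These are the graded pieces of a filtration of $\cF$ by subbundles. Hence, in $\cN$,
\begin{equation}
\label{eqn:chern}
\sum_v C_v = D, \qquad \sum_v C_v^2 = 2\,\ch_2(\cE').
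\end{equation}

Call a prime divisor $\Gamma \subset Z$ {\em visible} if its image in $Y$ is a curve. For any prime divisor $\Gamma$, let $t_\Gamma$ generate its inertia group, and let $e_\Gamma$ be the order of $t_\Gamma$.

\begin{lemm}
\label{lemm:filtration}
The divisors $C_v$ have the following properties.
\begin{enumerate}
\item Let $\Gamma$ be visible, and let $O$ be the orbit of $v$ under $t_\Gamma$. The coefficient of $\Gamma$ in $C_v$ is
$$
\frac{e_\Gamma}{|O|}\,\#\{w \in O \mid w \text{ comes after } v\}.
$$
\item $0 \leq C_v \leq v^*R$.
\item If $v$ immediately follows $w$, then interchanging them replaces $(C_v,C_w)$ by $(C_v+A,\,C_w-A)$ with $A \geq 0$. The other divisors do not change.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Complete at the generic point of $\Gamma$ and extend the residue fields. Then $\cF$ is a direct sum over the orbits of $t_\Gamma$. On an orbit of length $\ell$ the cover has the form $z^\ell=y$, and the relative dualizing sheaf has the basis $z^{-j}$, for $0 \leq j<\ell$. Let $\varpi$ be a uniformizer with $\varpi^{e_\Gamma}=y$, and let $\zeta$ be a primitive $\ell$-th root of unity. The corresponding summand of $\cF$ is generated by
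\begin{equation}
\label{eqn:local}
\varpi^{-je_\Gamma/\ell}\,\big(\zeta^{-ij}\big)_{i \in \bZ/\ell}, \qquad 0 \leq j<\ell.
\end{equation}
Project to any $s$ of the coordinates. By Vandermonde's formula, the maximal minor with the highest pole is given by the $s$ largest values of $j$. Its pole has order
$$
\frac{e_\Gamma}{\ell}\big((\ell-1)+\dots+(\ell-s)\big).
$$
Taking successive differences proves (1).

(2) By definition, $\cF \subset \bigoplus_v \cO_Z(v^*R)$, which gives the upper bound. For the lower bound it suffices to show that $\cO_Z^\Omega \subset \cF$. Since $\cF$ is locally free, this can be checked along each prime divisor $\Gamma$. Choose a model $Y_1 \ra Y$ on which the center of $\Gamma$ is a curve. By Lemma~\ref{lemm:generation}, the stalk of $\cF$ at $\Gamma$ contains the module generated by $\cE_{Y_1}$. That module has the generators \eqref{eqn:local} on each orbit, so it contains $\cO^\Omega$.

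(3) Moving $v$ forward removes one vanishing condition from the definition of $C_v$, so $C_v$ can only increase. The sum of all the divisors is determined by $\det \cF \subset k''$, and does not depend on the ordering.
\end{proof}

\section{Bounds for the branch curve}
\label{sect:branch}

\subsection{The main inequality}

Keep the notation of Section~\ref{sect:direct}, and fix a normalized nef class $N$. Choose a model $Y_\infty \ra Y$ on which $u$ is defined. We may assume that $X$ and $Z$ dominate $Y_\infty$, and that $N$ is defined on $X$. Let $\widetilde{B}$ be the strict transform of $B_Y$ on $Y_\infty$. Put
$$
\beta = \widetilde{B}\cdot u, \qquad \Delta = D \cdot u, \qquad \theta = v^*R \cdot N_v.
$$
The last number does not depend on $v$.

\begin{prop}
\label{prop:key}
Let
$$
\Xi = 2\theta\Delta + K_Y \cdot D + 2\big(d-\chi(\cO_X)\big).
$$
Then $|D^\perp|^2 \leq d\,\Xi$ and $\beta^2 \ll \Lambda\,\Xi$.
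\end{prop}

\begin{proof}
{\em Step 1: a single ordering.} Write
$$
C_v = \lambda_v N_v + r_v, \qquad \lambda_v = C_v \cdot u, \qquad r_v \in u^\perp.
$$
By Lemma~\ref{lemm:filtration}(2), $\lambda_v \geq 0$ and $C_v \cdot N_v \leq \theta$. Hence
$$
|r_v|^2+(1-\rho^2)\lambda_v^2 = 2\lambda_v\, C_v \cdot N_v - C_v^2 \leq 2\theta\lambda_v - C_v^2.
$$
Sum over $v$. Since $\sum\lambda_v=\Delta$, Lemma~\ref{lemm:rr} and \eqref{eqn:chern} give
\begin{equation}
\label{eqn:errors}
\sum_v |r_v|^2 + (1-\rho^2)\frac{\Delta^2}{d} \leq \Xi.
\end{equation}

By \eqref{eqn:nu} and \eqref{eqn:chern}, $\sum r_v = D^\perp-\sum\lambda_v\nu_v$. The two terms on the right are orthogonal, because $D$ is invariant. By Cauchy--Schwarz,
\begin{equation}
\label{eqn:sum}
|D^\perp|^2+\Big|\sum_v\lambda_v\nu_v\Big|^2 = \Big|\sum_v r_v\Big|^2 \leq d\,\Xi.
\end{equation}
This proves the first assertion. Note that \eqref{eqn:sum} holds for every ordering.

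\smallskip
{\em Step 2: the graph of sheets.} For $v \neq w$, define
$$
m_{vw} = \sum_\Gamma \frac{e_\Gamma}{|O|}\,\Gamma \cdot u,
$$
where $\Gamma$ runs over the visible divisors for which $v$ and $w$ lie in a common orbit $O$ of $t_\Gamma$. These weights are nonnegative and $G$-invariant. The Laplacian of the resulting weighted graph is
$$
L = \sum_{\Gamma \text{ visible}} e_\Gamma\,(\Gamma \cdot u)\,(1-P_{t_\Gamma}).
$$
The trace of $1-P_{t_\Gamma}$ is the coefficient in $B_Y$ of the image of $\Gamma$. Curves contracted by $Z \ra Y_\infty$ have degree zero on $u$. It follows that
$$
2\sum_{\{v,w\}}m_{vw} = \tr(L) = \beta.
$$
By invariance, $L$ is a nonnegative combination of the operators $L_t$. So by Lemma~\ref{lemm:gap}, its least eigenvalue $\gamma$ on the functions of sum zero satisfies
\begin{equation}
\label{eqn:gamma}
\gamma \gg \beta/\sqrt{\Lambda}.
\end{equation}

Write $\lambda_v=\lambda_v'+\lambda_v''$, where $\lambda_v'$ is the contribution of the visible components of $C_v$. By Lemma~\ref{lemm:filtration}(1),
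$$
\lambda_v' = \sum_{w \text{ after } v} m_{vw}.
$$
Since $\lambda_v'' \geq 0$, summing over $v$ shows that $\beta \leq 2\Delta$.

\smallskip
{\em Step 3: varying the ordering.} Let $\xi \in u^\perp$ and $\varphi_v=\langle\nu_v,\xi\rangle$, so that $\sum\varphi_v=0$. Order $\Omega$ so that $\varphi$ is nonincreasing.

By Lemma~\ref{lemm:filtration}(3), this ordering maximizes $\sum\lambda_v''\varphi_v$; this is Edmonds' greedy argument for submodular functions \cite{Edm}. The average of $\lambda_v''$ over all orderings is independent of $v$, since $G$ is transitive. The average of $\sum\lambda_v''\varphi_v$ is thus zero, and its maximum is nonnegative.

For the visible part, all vertices have the same weighted degree, so
$$
\sum_v\lambda_v'\varphi_v = \sum_{\{v,w\}}m_{vw}\max(\varphi_v,\varphi_w) = \frac12\sum_{\{v,w\}}m_{vw}\,|\varphi_v-\varphi_w|.
$$
On the other hand, $\sum\lambda_v\varphi_v \leq \sqrt{d\,\Xi}\,|\xi|$ by \eqref{eqn:sum}. We conclude that, for every $\xi \in u^\perp$,
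\begin{equation}
\label{eqn:variation}
\sum_{\{v,w\}}m_{vw}\,\big|\langle\nu_v-\nu_w,\xi\rangle\big| \leq 2\sqrt{d\,\Xi}\;|\xi|.
\end{equation}

\smallskip
{\em Step 4: conclusion.} For signs $\epsilon_v=\pm1$, apply \eqref{eqn:variation} to
$$
\xi = \sum_v\epsilon_v(L\nu)_v = \sum_{\{v,w\}}m_{vw}(\epsilon_v-\epsilon_w)(\nu_v-\nu_w).
$$
Pairing this expression with $\xi$ shows that $|\xi|^2$ is at most twice the left side of \eqref{eqn:variation}. Hence $|\xi|^2 \leq 16\,d\,\Xi$. Averaging over all signs, and using $\sum\nu_v=0$, we get
$$
\gamma^2 d\rho^2 \leq \sum_v|(L\nu)_v|^2 \leq 16\,d\,\Xi.
$$
By \eqref{eqn:gamma}, $\rho^2\beta^2 \ll \Lambda\,\Xi$. By \eqref{eqn:errors} and $\beta \leq 2\Delta$, we also have $(1-\rho^2)\beta^2 \leq 4d\,\Xi$. Adding the two inequalities completes the proof.
\end{proof}

\subsection{Rational multiple planes}

From now on in this section, $X$ is rational. Fix a birational map $X \dra \bP^2$, and let $N$ be the normalized multiple of the pullback of a line. Then $K_X \cdot N<0$ on every model on which $N$ is defined. Since $R$ is effective and $K_Y \cdot N_v=K_Y \cdot u$, every model $Y$ satisfies
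\begin{equation}
\label{eqn:theta}
0 \leq \theta = \frac{K_X \cdot N}{d}+\kappa_Y \leq \kappa_Y.
\end{equation}

\begin{coro}
\label{coro:bound}
Let $Y$ be a model with $K_Y^2 \geq 0$, and let $H$ be a nef class on $Y$. Then
$$
B_Y \cdot H \ll \big(\Lambda\kappa_Y+\sqrt{d\Lambda}\,\big)\,(u \cdot H).
$$
\end{coro}

\begin{proof}
Write $\kappa=\kappa_Y$. We have $|K_Y^\perp|^2=\kappa^2-K_Y^2 \leq \kappa^2$. By Proposition~\ref{prop:key},
$$
K_Y \cdot D \leq -\kappa\Delta+\kappa\sqrt{d\,\Xi} \leq \tfrac12\,\Xi+\tfrac12\,d\kappa^2.
$$
Substituting this and \eqref{eqn:theta} into the definition of $\Xi$ gives
\begin{equation}
\label{eqn:xi}
\Xi \leq 4\kappa\Delta+d\kappa^2+4d.
\end{equation}

Next we compare $\Delta$ with $\beta$. Every curve contracted by $Y_\infty \ra Y$ occurs in $K_{Y_\infty/Y}$, so $B_{Y_\infty} \leq \widetilde{B}+dK_{Y_\infty/Y}$. Also $K_{Y_\infty/Y}\cdot u=\kappa-\kappa_{Y_\infty} \leq \kappa$, by \eqref{eqn:theta} for $Y_\infty$. Lemma~\ref{lemm:filtration}(2) and \eqref{eqn:projection} now give
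$$
\Delta \leq \sum_v v^*R \cdot u = \big(B_{Y_\infty}+dK_{Y_\infty/Y}\big)\cdot u \leq \beta+2d\kappa.
$$
Together with Proposition~\ref{prop:key}, \eqref{eqn:xi}, and $\Lambda \geq d^2$, this yields
$$
\Delta^2 \ll \Lambda\kappa\Delta+d\Lambda\kappa^2+d\Lambda.
$$
Hence $\Delta \ll T$, where $T=\Lambda\kappa+\sqrt{d\Lambda}$. As $d\kappa \leq T$ and $d \leq T$, \eqref{eqn:xi} gives $|D^\perp|^2 \leq d\,\Xi \ll T^2$.

Finally, $|H^\perp| \leq u \cdot H$ because $H$ is nef. Thus
$$
B_Y \cdot H = 2D \cdot H \leq 2\big(\Delta+|D^\perp|\big)(u \cdot H) \ll T\,(u \cdot H).
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By \eqref{eqn:theta}, the class $u$ satisfies the hypotheses of Proposition~\ref{prop:model}. Let $a$, $Y$, and $F$ be as in that proposition. If $a \geq 1/3$, Corollary~\ref{coro:bound} gives
\begin{equation}
\label{eqn:large}
B_Y \cdot F \ll \Big(\Lambda\big(a+\tfrac9a\big)+\sqrt{d\Lambda}\Big)\frac1a \ll \Lambda.
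\end{equation}
If $a<1/3$, then $-K_Y$ is a Halphen class and $-K_Y \cdot u=\kappa_Y \leq 2a$. Hence
\begin{equation}
\label{eqn:small}
-K_Y \cdot B_Y \ll \Lambda a^2+a\sqrt{d\Lambda} \ll \Lambda.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pencil}]
Keep the same notation, and let $c_0>0$ be a small absolute constant. If $a<c_0/\sqrt{d\Lambda}$, the first inequality of \eqref{eqn:small} shows that the nonnegative integer $-K_Y \cdot B_Y$ is less than $1$. Since $-K_Y$ is nef, we are in case (2).

If $c_0/\sqrt{d\Lambda} \leq a<1/3$, then Corollary~\ref{coro:bound} gives
$$
B_Y \cdot F \ll \big(\Lambda a+\sqrt{d\Lambda}\,\big)\frac1a \ll d\Lambda.
$$
By \eqref{eqn:large}, the same bound holds for $a \geq 1/3$. Choose a birational map $Y \dra \bP^2$ taking the ruling to the pencil of lines through a point $p$. It induces an isomorphism on a general fiber, so $\deg B_{\bP^2}-\mathrm{mult}_p\,B_{\bP^2} \leq B_Y \cdot F$. This is case (1).
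\end{proof}

\section{Examples}
\label{sect:examples}

We first show that the exponent $2$ is optimal.

\begin{exam}
\label{exam:sharp}
Let $d \geq 3$, and let $W \subset \bP^2 \times \bP^2$ be the flag variety. Its hyperplane classes satisfy
$$
h_1^3=h_2^3=0, \qquad h_1^2h_2=h_1h_2^2=1.
$$
Let $X \in |dh_1+h_2|$ be general. The first projection is birational on $X$, so $X$ is rational. The second projection $f: X \ra \bP^2$ is finite of degree $d$. By adjunction, $K_X=(d-2)h_1-h_2$, whence
$$
b := \deg B_{\bP^2}=d^2+d-2, \qquad K_X^2=8-d-d^2.
$$

Over the base, $X$ is defined by a general section of a globally generated bundle of binary forms of degree $d$. This section is transverse to the strata defined by the multiplicities of the roots. So $B_{\bP^2}$ is reduced, with only nodes and cusps. The monodromy group is transitive and generated by transpositions, and is therefore $S_d$.

Let $H$ be a ruling class or Halphen class on any model $Y$. Let $Y'$ dominate both $Y$ and $\bP^2$. Denote by $\widetilde{B}$ the strict transform of $B_{\bP^2}$ on $Y'$, and by $h$ the class of a line. All points of $B_{\bP^2}$, including infinitely near ones, have multiplicity at most $2$. Hence
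$$
2K_{Y'}+\widetilde{B}-(b-6)h
$$
is the class of an effective divisor. We have $K_{Y'}\cdot H \leq 0$, and $h \cdot H \geq 1$ by the Hodge index theorem. Thus
$$
B_Y \cdot H = B_{Y'}\cdot H \geq \widetilde{B}\cdot H \geq b-6 = d^2+d-8.
$$
This shows that Theorem~\ref{theo:main} has the optimal order of growth. The same is true of Theorem~\ref{theo:smooth}, since $b^2/(K_X^2+6b) \sim d^2/5$.
\end{exam}

The next example shows that ruling classes alone do not suffice.

\begin{exam}
\label{exam:halphen}
Let $J \ra \bP^1$ be a rational elliptic surface with a section and twelve nodal fibers, and let $m \geq 3$ be odd. Let $X$ be a torsor under $J$ of order $m$ with a single multiple fiber, lying over a point of good reduction. Let $X'$ be the torsor whose class is twice that of $X$. Both are Halphen surfaces of index $m$, and in particular rational \cite[Chapter V]{CD}.

Multiplication by $2$ defines a map $f: X \dra X'$ of degree $4$. Its monodromy group is a transitive subgroup of $\bF_2^2 \rtimes \mathrm{GL}_2(\bF_2)$. It surjects onto $\mathrm{GL}_2(\bF_2)$, because $J$ has monodromy $\mathrm{SL}_2(\bZ)$. So it is $S_4$, and $f$ is primitive.

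Let $\Gamma \cong \bP^1$ be a general member of a ruling on a model $Y$ of $X'$. The elliptic fibration has positive degree $e$ on $\Gamma$, and $m$ divides $e$. By Riemann--Hurwitz, at least $12e-2(2e-2)$ points of $\Gamma$ are unramified over the twelve critical values of $J$. At each of them the local monodromy acts nontrivially on the $2$-torsion. Therefore $B_Y \cdot \Gamma>8m$, which is unbounded although $d=4$.
\end{exam}

Finally, primitivity is needed in Theorem~\ref{theo:smooth}.

\begin{exam}
\label{exam:imprimitive}
Let $X \ra \bP^1 \times \bP^1$ be a double cover branched along a smooth curve of bidegree $(2,2m)$. It is a conic bundle over $\bP^1$, hence rational. Composing with a double cover $\bP^1 \times \bP^1 \ra \bP^2$ gives a finite morphism of degree $4$, whose branch divisor has degree $2m+6$.
\end{exam}

\section{Applications to smooth multiple planes}
\label{sect:smooth}

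Proposition~\ref{prop:key} does not require $X$ to be rational. For a finite morphism from a smooth surface, we can apply it to the ramification divisor itself.

\begin{proof}[Proof of Theorem~\ref{theo:smooth}]
Take $Y=\bP^2$, and let $h$ be the class of a line. Since $f^*h$ is ample, the divisor $R=K_X+3f^*h$ is nef by the cone theorem. We have
$$
R \cdot f^*h=b, \qquad R^2=K_X^2+6b-9d.
$$
As $f$ is finite and flat, $\sum_v v^*R$ is the pullback of the norm of $R$, whose class is $bh$. Thus $N=(d/b)R$ is a normalized nef class with $u=h$, and
$$
\beta=b, \qquad \Delta=\frac b2, \qquad \theta=\frac{R^2}{b}, \qquad K_Y \cdot D=-\frac{3b}{2}.
$$

We claim that $\chi(\cO_X) \geq -3b/4$. This is clear if $\chi(\cO_X) \geq 0$. Otherwise $X$ is birationally ruled over a curve of genus at least two, and
$$
8\chi(\cO_X) \geq K_X^2 = R^2-6b+9d \geq -6b.
$$
It follows that
$$
\Xi = R^2-\frac{3b}{2}+2d-2\chi(\cO_X) \leq R^2+2d \leq K_X^2+6b.
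$$
Proposition~\ref{prop:key} now gives $b^2 \ll \Lambda(K_X^2+6b)$. If $X$ is not of general type, then $K_X^2 \leq 9$, and so $b \ll \Lambda$.
\end{proof}

\end{document}
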